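\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\myparagraph#1{\vspace{4pt}\noindent{\bf #1~~}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calN}{{\cal N}}
\newcommand{\calP}{{\cal P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tmf}{T_{\tt maxflow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large\bf A short proof of the parallel $O(\sqrt{\log n})$-approximation\\
for {\sc Sparsest Cut}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sherman [FOCS 2009] approximated {\sc Sparsest Cut} and {\sc Balanced Separator} within
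$O(\sqrt{(\log n)/\varepsilon})$ by means of $O(n^\varepsilon\log^{O(1)}n)$ maxflows.
Kolmogorov [arXiv:2307.00115] obtained the same ratio with $O(n^\varepsilon)$ processors,
each computing $\log^{O(1)}n$ maxflows. The hard part of both proofs is a ``chaining'' theorem
about walks along matchings indexed by correlated Gaussian directions.

We give a simpler proof of Kolmogorov's result, in which chaining reduces to two independent estimates.
A walk survives $K$ steps with probability $e^{-O(K^2)}$, by Jensen's inequality and reverse hypercontractivity.
A walk is much less likely than this to survive and stay near its origin, by a martingale bound.
We also simplify the parallel step, which no longer has to select disjoint paths.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be an undirected graph with $n$ nodes, $m$ edges and nonnegative edge capacities.
Write $E(S,\bar S)$ for the capacity of a cut, and call $E(S,\bar S)/\min\{|S|,|\bar S|\}$ its {\em expansion}.
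{\sc Sparsest Cut} asks for a cut of least expansion.
For a constant $c\in(0,\frac12)$, {\sc Balanced Separator} asks for a cut of least capacity
that is {\em $c$-balanced}, meaning that each side has at least $cn$ nodes.
A {\em $\kappa$-pseudoapproximation} for the latter problem is a $c'$-balanced cut,
for some constant $c'>0$, of capacity at most $\kappa$ times the $c$-balanced optimum.

The ratio $O(\log n)$ of Leighton and Rao~\cite{LR} was improved to $O(\sqrt{\log n})$ by
Arora, Rao and Vazirani~\cite{ARV}, whose analysis was refined by Lee~\cite{Lee}.
Faster algorithms based on maxflows followed~\cite{KRV,AK,OSVV}.
Working in the primal-dual framework of Arora and Kale~\cite{AK}, Sherman~\cite{Sherman} reached the ratio
$O(\sqrt{(\log n)/\varepsilon})$ with $O(n^\varepsilon\log^{O(1)}n)$ maxflows.
Kolmogorov~\cite{Kol} simplified this algorithm and parallelized it: on $O(n^\varepsilon)$ processors
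his version takes expected time $\Tmf\cdot\log^{O(1)}n$, for any $\varepsilon\in[\Theta(1/\log n),\Theta(1)]$.
Here $\Tmf=\Omega(n)$ is the cost of a maxflow on $O(n)$ nodes and $O(n\log n)$ edges.

\myparagraph{Our contributions}
We reprove Kolmogorov's theorem, for both problems and the whole range of~$\varepsilon$ (Theorem~\ref{th:main}).
The new proof is simpler in two places.

(i) {\em Chaining.} The algorithm embeds the nodes in $\R^d$ and uses a maxflow to turn a direction $u$
into a matching whose edges advance along $u$. It samples $K$ strongly correlated directions
and follows their matchings one after another. One has to show that with probability $e^{-O(K^2)}$
such a walk travels far, although at any step it may find no edge to take.
The proofs in~\cite{Sherman,Kol} maintain the survival probability and the progress of the walk in a joint induction.
Sherman inserts extra independent directions and uses a case analysis.
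Kolmogorov repeatedly doubles the walk length. For this he conditions on both end directions,
deletes edges and truncates paths at every scale, and solves recursions for the resulting losses.

We estimate the two quantities separately. Survival involves no geometry: the average {\em logarithm} of the survival
probability drops by $O(K)$ per step (Lemma~\ref{lemma:survive}).
Progress needs no conditioning on survival: it obeys a linear recursion with Gaussian noise (Lemma~\ref{lemma:stretch}).
Subtracting one estimate from the other proves the chaining theorem.
Kolmogorov's own chaining statement also follows, without his requirement that $K$ be a power of two (Corollary~\ref{cor:kol}).

(ii) {\em Parallelization.} The paths found by different processors must not overload any node.
In~\cite{Kol} a disjoint subfamily is extracted by a parallel procedure, which is analyzed by comparison with a sequential one.
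We instead double the number of samples from round to round, and keep every path that avoids the nodes used
in earlier rounds (Lemma~\ref{lemma:collect}).

No lemma of~\cite{Sherman,Kol} is assumed. Besides textbook facts and standard flow subroutines,
we quote two results, both also used in~\cite{Kol}: Borell's reverse hypercontractive inequality
and the approximation of a matrix exponential from~\cite{AK}.

\myparagraph{Origins of the ideas}
Section~\ref{sec:background}, Section~\ref{sec:matching} and the appendix are a condensed account of known
arguments~\cite{ARV,AK,Sherman,Kol}. The walk we analyze was proposed by Sherman, who noted a bound $e^{-O(K^3)}$
for it when $K=O(\log^{1/3}n)$; the bound $e^{-O(K^2)}$ for this walk is Kolmogorov's.
Feeding violated path inequalities directly to the primal-dual method, in place of Sherman's multicommodity flow,
is due to~\cite{Kol} and to Lau, Tung and Wang~\cite{LTW}.
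From~\cite{Kol} we also take the idea of applying the chaining theorem after deleting the nodes already used.
Averaging logarithms over edges is the device by which Alon, Hoory and Linial~\cite{AHL} count non-backtracking walks.
Lemma~\ref{lemma:log} is related to the entropic Talagrand inequality, whose link with reverse hypercontractivity
is studied in~\cite{CR}. Our rounds are modeled on the folklore weight-doubling algorithm for fractional matchings.

\myparagraph{Other related work}
Rothvoss's notes~\cite{Rothvoss} give a short proof of the structure theorem of~\cite{ARV,Lee}
through Gaussian maxima over $k$-hop neighborhoods. It shows that long paths exist, whereas here they must be sampled.
Kolmogorov and Spalding-Jamieson~\cite{KS} treat vertex separators, quoting the chaining theorem of~\cite{Sherman,Kol}.
Henzinger, M\"unk and R\"acke~\cite{HMR} adapt the oracle of~\cite{Kol} to vertex weights.
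Spalding-Jamieson~\cite{SJ} studies embeddings into the line by chaining matchings into a reversible Markov chain
and analyzing a reverse walk driven by shifted Gaussians. We do not use that argument.

\section{Background: Arora-Kale framework}\label{sec:background}
We adopt the conventions of~\cite{Kol}: the graph has been sparsified~\cite{BK} so that $m=O(n\log n)$,
real arithmetic has unit cost, and the maxflow routine is treated as deterministic.
We assume that $n$ exceeds a suitable constant. ``W.h.p.'' means with probability $1-n^{-\beta}$
for any desired constant $\beta$, and $\tilde O$ hides factors $\log^{O(1)}n$.
We handle both problems together. For {\sc Sparsest Cut}, put $c=\frac12$ wherever $c$ appears as a parameter.

Let $L_{xy}=(e_x-e_y)(e_x-e_y)^T$, let $C$ be the Laplacian of $G$, and write $A\bullet B=\Tr(AB)$.
Fix an optimal cut $(S^*,\bar S^*)$, of expansion $\phi^*$. Let $z\in\R^V$ be a unit vector
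that is constant on $S^*$, is constant on $\bar S^*$, and has $\sum_xz_x=0$. It appears only in the analysis.
Across the cut we have $(z_x-z_y)^2=n/(|S^*||\bar S^*|)$, and so $z^TCz\le2\phi^*$.

\subsection{Matrix multiplicative weights algorithm}
After guessing $\phi^*$ we may scale the capacities so that $z^TCz\le1$.
The framework then calls the following procedure, with parameters $\kappa,\rho\ge1$.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
{\tt Oracle}. {\bf Input}: vectors $v_x\in\R^d$, $x\in V$, with $\sum_x\|v_x\|^2=n$. Let $X$ be their Gram matrix.

{\bf Output}: either a cut of expansion at most $\kappa$ (which for {\sc Balanced Separator} must be $c'$-balanced),
or a {\em feedback matrix}. This is a symmetric matrix $N$, which can be applied to a vector in time $\tilde O(n)$, with
\[
z^TNz\ge0,\qquad N\bullet X\le-n,\qquad \max\nolimits_x\sum\nolimits_y|N_{xy}|\le\rho .
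\]
}}\medskip

\begin{theorem}[after \cite{AK}]\label{th:MW}
Suppose that {\tt Oracle} is correct w.h.p.\ and that $\rho=\tilde O(1)$.
Then an $O(\kappa)$-(pseudo)approximation can be found w.h.p.\ using $\tilde O(1)$ oracle calls,
in dimension $d=\tilde O(1)$, and $\tilde O(n)$ additional time.
\end{theorem}
The proof, including the guessing step, is in Appendix~\ref{app:MW}.

\subsection{Oracle implementation}
One source of feedback matrices is a maxflow.

\begin{lemma}\label{lemma:flow}
Let $A,B\subseteq V$ be disjoint with $|A|\le|B|$, and let $\pi>0$, $b\ge0$.
In time $\Tmf+\tilde O(n)$ we can find either
\begin{itemize}
\item[(a)] a cut of expansion less than $\pi$ with more than $b$ nodes on each side, or
\item[(b)] demands $d_{xy}\ge0$ on $O(m+n)$ pairs of $A\times B$, summing to at least $\pi(|A|-b)$ in total
and to at most $\pi$ at each node, such that $D=\sum d_{xy}L_{xy}$ satisfies $z^TDz\le1$.
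\end{itemize}
\end{lemma}
\begin{proof}
Join a source to the nodes of $A$ and a sink to the nodes of $B$ by edges of capacity $\pi$.
The maxflow value is $E(S,\bar S)+\pi|A\setminus S|+\pi|B\cap S|$, where $S\subseteq V$ is the source side of a minimum cut.
If this is less than $\pi(|A|-b)$, then $E(S,\bar S)<\pi(\min\{|A\cap S|,|B\setminus S|\}-b)$, which gives~(a).
Otherwise decompose the flow into paths, and let $d_{xy}$ be the amount that enters $G$ at $x$ and leaves it at $y$.
These amounts can be found in time $\tilde O(n)$ with dynamic trees~\cite{ST}.
The demand separated by $S^*$ is at most $E(S^*,\bar S^*)$, so $z^TDz\le z^TCz\le1$.
\end{proof}
In case (b), $I-D$ is a feedback matrix with row sums at most $1+2\pi$, provided that $D\bullet X\ge2n$.
Next we dispose of inputs whose vectors are bunched together. Call a pair $\{x,y\}$ {\em far} if $\|v_x-v_y\|>\frac12$.

\begin{lemma}\label{lemma:spread}
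Either there are at least $cn^2/256$ far pairs, or one maxflow suffices to answer the oracle call with $\kappa,\rho=O(1)$.
\end{lemma}
\begin{proof}
Let $H=\{x:\|v_x\|^2>8/c\}$ and $Q=V\setminus H$, so that $|H|\le cn/8$.
Let $I_H$ be the diagonal indicator matrix of $H$, and let $L_Q=\sum_{\{x,y\}\subseteq Q}L_{xy}$.

{\em Case 1: $I_H\bullet X\ge n/4$.} For {\sc Balanced Separator} we have $z_x^2\le1/(cn)$ for all $x$,
so $I-8I_H$ is a feedback matrix. For {\sc Sparsest Cut} apply Lemma~\ref{lemma:flow} with
$A=H$, $B=\{y:\|v_y\|^2\le2\}$, $\pi=32$, $b=0$; note that $|B|\ge n/2$.
If no cut is returned, every $x\in H$ sends $32$ units to nodes $y$ with $\|v_x-v_y\|^2\ge\|v_x\|^2/4$.
Then $D\bullet X\ge2n$, and we return $I-D$.

{\em Case 2: $I_H\bullet X<n/4$ and $L_Q\bullet X\le n^2/4$.} Since $\sum_xz_x=0$, Cauchy--Schwarz gives
\[
z^TL_Qz=|Q|\sum_{x\in Q}z_x^2-\Big(\sum_{x\in H}z_x\Big)^2\ge|Q|-n\,z^TI_Hz .
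\]
As $|Q|\ge3n/4$, the matrix $\frac4nL_Q+4I_H-3I$ is a feedback matrix.

In the remaining case $L_Q\bullet X>n^2/4$. Pairs that are not far contribute at most $n^2/8$ to this sum,
and a far pair in $Q$ contributes at most $32/c$. The count follows.
\end{proof}
The cases can be told apart in time $O(nd)$. From now on we assume that there are at least $cn^2/256$ far pairs.

\section{Our algorithm}
The other source of feedback is the triangle inequality. A {\em path} is any sequence of nodes $p=(p_0,\ldots,p_\ell)$,
possibly with repetitions, and we set
\[
T_p=\sum_{i=1}^\ell L_{p_{i-1}p_i}-L_{p_0p_\ell}.
\]
If $S^*$ separates the ends of $p$ then it separates two consecutive nodes of $p$. Hence $z^TT_pz\ge0$.
We will look for many paths with $T_p\bullet X<0$. The parameters are an integer $K$ with $1\le K=O(\sqrt{\log n})$,
chosen at the end, and
\[
\sigma=\frac18,\qquad \delta=\frac c{2^{15}},\qquad \Delta=\frac{\sigma^2K}{192\ln n}.
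\]

\subsection{Correlated Gaussians and measure concentration}
Let $\calN$ be the standard Gaussian measure on $\R^d$. All integrals are with respect to $\calN$.
For $\omega\in[0,1)$ and $f\ge0$ put $(T_\omega f)(u)=\E_{g\sim\calN}f(\omega u+\sqrt{1-\omega^2}\,g)$,
and let $\|f\|_p=(\int f^p)^{1/p}$ for $p\ne0$.

\begin{theorem}[Borell \cite{Borell}]\label{th:Borell}
Let $f:\R^d\to\R_{\ge0}$ be measurable, and let $q<p\le1$ be nonzero reals with $\omega^2\le(1-p)/(1-q)$.
Then $\|T_\omega f\|_q\ge\|f\|_p$.
\end{theorem}
We always take $\omega=1-1/K$. The exponents $p=1/K$ and $q=-1/K$ are then admissible,
because $(1-p)^2\le(1-p)/(1+p)$. So for bounded $f\ge0$ with $\int f>0$ we have
\begin{equation}\label{eq:Borell}
\int f^{1/K}\cdot\int(T_\omega f)^{-1/K}\;\le\;1 .
\end{equation}

\subsection{Procedure ${\tt Matching}(u)$}\label{sec:matching}
\begin{definition}
A {\em $(\sigma,\delta)$-matching cover} is a measurable map $u\mapsto M(u)\subseteq V\times V$, $u\in\R^d$,
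with the following properties.
\begin{itemize}
\item Every node has at most one outgoing and at most one incoming edge in $M(u)$.
\item If $(x,y)\in M(u)$ then $\ip{v_y-v_x}u\ge\sigma$ and $(y,x)\in M(-u)$.
\item $\E_{u\sim\calN}|M(u)|\ge\delta n$.
\end{itemize}
\end{definition}
Put $a=\lceil cn/1024\rceil$ and $\pi=8n/(a\Delta)=O(1/\Delta)$.
Algorithm~\ref{alg:matching} is stated for vectors $u$ whose first nonzero coordinate is positive.
For $-u$ we run it on $u$ and reverse the returned edges, and ${\tt Matching}(0)=\varnothing$.
Ties are broken by a fixed rule.

\begin{algorithm}[ht]
\DontPrintSemicolon
let $A$ and $B$ consist of the $a$ first and the $a$ last nodes in increasing order of $\ip{v_x}u$\;
if $\ip{v_y-v_x}u<\sigma$ for some $x\in A$, $y\in B$, return $\varnothing$\;
apply Lemma~\ref{lemma:flow} to $A,B,\pi$ and $b=a/2$\;
if it gives a cut, or demands with $D\bullet X\ge2n$, {\bf stop} the oracle with that cut or with $I-D$\;
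return a maximal matching among the pairs $(x,y)$ with $d_{xy}>0$ and $\|v_x-v_y\|^2\le\Delta$\;
\caption{${\tt Matching}(u)$.}\label{alg:matching}
\end{algorithm}

A stop is a correct oracle answer with $\kappa,\rho=O(1/\Delta)$ and $c'=c/2048$.
In the analysis, a call that stops is regarded as returning $\varnothing$.

\begin{lemma}\label{lemma:matching}
Either ${\tt Matching}(u)$ stops with probability at least $\frac14$ for $u\sim\calN$,
or ${\tt Matching}$ is a $(\sigma,\delta)$-matching cover.
\end{lemma}
\begin{proof}
Only the expected size needs proof. A far pair has $|\ip{v_x-v_y}u|<\sigma$ with probability at most
$4\sigma/\sqrt{2\pi_0}<\frac14$, where $\pi_0=3.14\ldots$ By Markov's inequality, with probability at least $\frac12$
there are at least $cn^2/512$ pairs whose projections differ by $\sigma$ or more.
In that event the call passes line~2. For otherwise each of these pairs would contain one of the $a-1$ first
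or $a-1$ last nodes, and $2(a-1)n<cn^2/512$.

Suppose that the call reaches line~5. The total demand is at least $\pi a/2$.
Since $D\bullet X<2n$, pairs at squared distance above $\Delta$ carry less than $2n/\Delta=\pi a/4$ of it.
Every other pair with positive demand meets the returned matching $M$, so $2\pi|M|\ge\pi a/4$ and $|M|\ge a/8$.
Thus, if the probability of stopping is below $\frac14$, then $\E|M|\ge a/32\ge\delta n$.
\end{proof}

\subsection{Chaining algorithm}
Take independent $u_1,g_1,\ldots,g_{K-1}\sim\calN$ and set
\begin{equation}\label{eq:chain}
u_{k+1}=\omega u_k+\sqrt{1-\omega^2}\,g_k,\qquad \omega=1-1/K .
\end{equation}
Each $u_k$ has law $\calN$. Given a matching cover $M$, the {\em walk} from a node $x_0$ is the sequence $x_0,x_1,\ldots$
defined by $(x_{k-1},x_k)\in M(u_k)$. It ends after $K$ steps, or earlier if the required edge does not exist.
The walk {\em survives} if it makes all $K$ steps. It {\em $r$-escapes} if some node $x_k$ on it has $\|v_{x_k}-v_{x_0}\|>r$.

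\begin{theorem}\label{th:chaining}
For any $\sigma,\delta,r>0$, any integer $K\ge1$ and any $(\sigma,\delta)$-matching cover,
the walk from a uniformly random node $r$-escapes with probability at least
\[
\delta^{2K^2}-n\exp\Big(-\frac{\sigma^2K^2}{32r^2}\Big).
\]
\end{theorem}
The proof is in Section~\ref{sec:proof}. We use the theorem with $r^2=2K\Delta$, for which the subtracted term equals $n^{-2}$.

A {\em run} samples $u_1,\ldots,u_K$, computes ${\tt Matching}(u_k)$ for each $k$, and follows the walks from all $n$ nodes.
It outputs every walk that $r$-escapes, cut off at its first node at distance more than $r$ from the start.
Such a path $p$ has at most $K$ edges, each of squared length at most $\Delta$, so
\begin{equation}\label{eq:violation}
T_p\bullet X\le K\Delta-r^2=-K\Delta .
\end{equation}
Different walks occupy different nodes at any given step. Hence a node occurs at most $K+1$ times in the output of a run.

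\subsection{Final algorithm}
Let $\theta=(\delta/2)^{2K^2}$ and $J=\lceil\log_2(4/\theta)\rceil$, and let $h=\Theta(\log n)$ be an integer
with a sufficiently large implied constant.

\begin{algorithm}[ht]
\DontPrintSemicolon
set $U:=\varnothing$, and let $\calP$ be an empty list\;
\For{$j=1,\ldots,J$}{
 perform $2^jh$ independent runs\;
 append to $\calP$ all their output paths that avoid $U$\;
 add the nodes of these paths to $U$\;
}
return $\calP$\;
\caption{Collecting paths.}\label{alg:collect}
\end{algorithm}

\begin{lemma}\label{lemma:collect}
Suppose that ${\tt Matching}$ is a $(\sigma,\delta)$-matching cover and that $\theta\ge1/n$.
Then w.h.p.\ every node occurs at most $12h(K+1)$ times in $\calP$, and $|\calP|\ge\delta n/(8K)$.
\end{lemma}
\begin{proof}
For a set $U\subseteq V$, let $q_U(x)$ be the probability that a run outputs a path that contains $x$ and avoids $U$.
This quantity is nonincreasing in $U$, and it is zero if $x\in U$.
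Let $U_j$ be the set $U$ after round $j$. We claim that w.h.p.
\begin{equation}\label{eq:invariant}
q_{U_j}(x)\le2^{-j}\qquad\text{for all $x\in V$ and $0\le j\le J$.}
\end{equation}
This is trivial for $j=0$. Condition on the first $j-1$ rounds, and assume the bound for $j-1$.
The number of runs of round $j$ that add a path through $x$ is binomial, with mean $2^jh\,q_{U_{j-1}}(x)\le2h$.
If $q_{U_{j-1}}(x)>2^{-j}$, this number is positive except with probability $e^{-h}$, and then $q_{U_j}(x)=0$.
A union bound over $x$ and $j$ gives~\eqref{eq:invariant}.
By the Chernoff bound, the same binomial exceeds $12h$ with probability at most $2^{-12h}$.
Each node receives paths in at most one round, so the first assertion follows.

Now suppose that $|U_J|\le\delta n/4$. Deleting all edges that meet $U_J$ removes at most $\delta n/2$ edges
from each matching, and leaves a $(\sigma,\delta/2)$-matching cover.
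Theorem~\ref{th:chaining}, applied to this cover, gives a node $x$ with
$q_{U_J}(x)\ge\theta-n^{-2}\ge\theta/2>2^{-J}$. This contradicts~\eqref{eq:invariant}.
So the paths of $\calP$ cover more than $\delta n/4$ nodes, and each has at most $K+1\le2K$ nodes.
\end{proof}

\begin{theorem}\label{th:main}
For any $\varepsilon\in(0,1]$ there is an algorithm that w.h.p.\ computes an
$O(\sqrt{(\log n)/\varepsilon})$-approximation for {\sc Sparsest Cut}, or an
$O(\sqrt{(\log n)/\varepsilon})$-pseudoapproximation for {\sc Balanced Separator}.
It runs in time $\Tmf\cdot\log^{O(1)}n$ on $O(n^\varepsilon)$ processors of an EREW PRAM,
and hence in any PRAM model.
\end{theorem}
\begin{proof}
Let $K$ be the largest positive integer with $(\delta/2)^{2K^2}\ge n^{-\varepsilon}$, or $K=1$ if there is none.
Then $K=\Omega(\sqrt{\varepsilon\log n})$ and $1/\theta\le\max\{n^\varepsilon,4/\delta^2\}\le n$.
In particular $2^J=O(n^\varepsilon)$ and $1/\Delta=O(\sqrt{(\log n)/\varepsilon})$.

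Unless Lemma~\ref{lemma:spread} answers the call, the oracle executes Algorithm~\ref{alg:collect}.
If some call to ${\tt Matching}$ stops, we return its answer. In the first case of Lemma~\ref{lemma:matching}
this happens w.h.p.\ in round~1. In the second case, if no call stops, we return
\[
N=\frac8{\delta\Delta}\sum_{p\in\calP}T_p .
\]
We have $z^TNz\ge0$. Lemma~\ref{lemma:collect} and~\eqref{eq:violation} give $N\bullet X\le-n$ w.h.p.
Each occurrence of a node in a path $p$ adds at most $4$ to the absolute sum of its row in $T_p$.
So $N$ has row sums $O(hK/\Delta)=O(\log^2n)$, and it has $\tilde O(n)$ nonzero entries.
The oracle is therefore correct w.h.p., with $\kappa=O(1/\Delta)$ and $\rho=O(\log^2n)$, and Theorem~\ref{th:MW} applies.

In round $j$ we let $2^j$ processors perform $h$ runs each. A run costs $K$ maxflows and $\tilde O(n)$ other work.
The graph, the vectors and $U$ are sent down a binary tree of depth $J=O(\log n)$ on the processors.
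The paths that avoid $U$, or one stopping answer, are sent up this tree.
By Lemma~\ref{lemma:collect} these paths have total length $\tilde O(n)$ w.h.p., and we abort if they do not.
So communication takes time $\tilde O(n)$ and needs no concurrent memory access.
One processor does everything else.
\end{proof}

\section{Proof of Theorem~\ref{th:chaining}}\label{sec:proof}
In this section $M$ is an arbitrary $(\sigma,\delta)$-matching cover, $K\ge1$ is any integer, and $\omega=1-1/K$.

\subsection{Walks survive}
\begin{lemma}\label{lemma:log}
Let $A,B\subseteq\R^d$ both have Gaussian measure $a$, and let $f:\R^d\to[0,1]$ be measurable. Then, with $0\ln0=0$,
\[
\int_B\ln T_\omega f\;\ge\;\int_A\ln f+2Ka\ln a .
\]
\end{lemma}
\begin{proof}
We may assume that $a>0$ and $\int_A\ln f>-\infty$. Restrict the two integrals in~\eqref{eq:Borell} to $A$ and $B$,
and apply Jensen's inequality to each:
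\[
1\;\ge\;a\exp\Big(\frac1{Ka}\int_A\ln f\Big)\cdot a\exp\Big(-\frac1{Ka}\int_B\ln T_\omega f\Big).
\]
Now take logarithms.
\end{proof}

\begin{lemma}\label{lemma:survive}
The walk from a uniformly random node survives with probability at least $\delta^{2K^2}$.
\end{lemma}
\begin{proof}
Let $A_x$ be the set of directions $u$ for which $x$ has an outgoing edge in $M(u)$, and let $a_x$ be its measure.
The directions for which $x$ has an incoming edge form the set $-A_x$, which has the same measure.
By increasing $\delta$ we may assume that $\sum_xa_x=\delta n$.
Let $f_{k,x}(u)$ be the probability that the walk from $x$ makes at least $k$ steps, given $u_1=u$, and define
\[
\Phi_k=\sum_x\int_{A_x}\ln f_{k,x}.
\]
Then $\Phi_1=0$. If $(x,y)\in M(u)$ and $k<K$, the Markov property of~\eqref{eq:chain} gives
$f_{k+1,x}(u)=(T_\omega f_{k,y})(u)$. We sum over the edges of $M(u)$ by their heads instead of their tails,
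and then use Lemma~\ref{lemma:log} and the convexity of $t\ln t$:
\[
\Phi_{k+1}=\sum_y\int_{-A_y}\ln T_\omega f_{k,y}\;\ge\;\Phi_k+2K\sum_ya_y\ln a_y\;\ge\;\Phi_k+2K\delta n\ln\delta .
\]
Hence $\Phi_K\ge2K(K-1)\delta n\ln\delta$. The pairs $(x,u)$ with $u\in A_x$ have total mass $\delta n$,
so by Jensen's inequality the survival probability is
\[
\frac1n\sum_x\int_{A_x}f_{K,x}\;\ge\;\delta\exp\Big(\frac{\Phi_K}{\delta n}\Big)\;\ge\;\delta^{1+2K(K-1)}\;\ge\;\delta^{2K^2}.\qedhere
\]
\end{proof}

\subsection{Surviving walks escape}
\begin{lemma}\label{lemma:stretch}
Fix $x_0$. The probability that its walk survives, does not $r$-escape, and has $\ip{v_{x_K}-v_{x_0}}{u_K}<\sigma K/4$
is at most $\tau:=\exp(-\sigma^2K^2/(32r^2))$.
\end{lemma}
\begin{proof}
Let $w_k=v_{x_k}-v_{x_0}$ if $x_k$ exists and this vector has norm at most $r$, and let $w_k=0$ otherwise. Put
\[
Z=\sqrt{1-\omega^2}\,\sum_{k=1}^{K-1}\omega^{K-1-k}\ip{w_k}{g_k}.
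\]
The vector $w_k$ is determined by $u_1,g_1,\ldots,g_{k-1}$. Given these, $\ip{w_k}{g_k}$ is a centered Gaussian
of variance at most $r^2$. Since $(1-\omega^2)\sum_{i\ge0}\omega^{2i}=1$, integrating out $g_{K-1},\ldots,g_1$ in turn
gives $\E e^{-\lambda Z}\le e^{\lambda^2r^2/2}$ for all $\lambda$. Therefore $\Pr[Z\le-\sigma K/4]\le\tau$.

Suppose that the walk survives and does not $r$-escape, and let $s_k=\ip{w_k}{u_k}$. Then $s_1\ge\sigma$, and by~\eqref{eq:chain}
\[
s_{k+1}=\ip{w_{k+1}-w_k}{u_{k+1}}+\ip{w_k}{u_{k+1}}\;\ge\;\sigma+\omega s_k+\sqrt{1-\omega^2}\,\ip{w_k}{g_k}.
\]
Unrolling this gives $s_K\ge\sigma K(1-\omega^K)+Z\ge\sigma K/2+Z$. So $s_K<\sigma K/4$ forces $Z<-\sigma K/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chaining}]
Fix $x_0$. If its walk survives without $r$-escaping, then either the event of Lemma~\ref{lemma:stretch} occurs,
or some node $y\ne x_0$ with $\|v_y-v_{x_0}\|\le r$ has $\ip{v_y-v_{x_0}}{u_K}\ge\sigma K/4$.
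For each such $y$ the Gaussian tail bound shows that this has probability at most $\tau$.
So the walk survives without $r$-escaping with probability at most $n\tau$.
Average over $x_0$ and subtract from the bound of Lemma~\ref{lemma:survive}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}. The same two lemmas also give the chaining theorem
in the form stated in~\cite{Kol}, with explicit constants.

\begin{corollary}\label{cor:kol}
Let $\delta\le\frac12$, let $\Delta>0$ satisfy $K\Delta\le\sigma^2/(192\ln\frac1\delta)$,
and suppose that all edges of $M$ have squared length at most $\Delta$.
In expectation, at least $\delta^{3K^2}n$ walks survive and either contain a subpath $p$ with $T_p\bullet X\le-\Delta$
or satisfy $\ip{v_{x_K}-v_{x_0}}{u_1}\ge\sigma K/4$.
\end{corollary}
\begin{proof}
Take $r^2=2K\Delta$, so that $\tau\le\delta^{3K^2}$. A walk that $r$-escapes contains such a subpath, by~\eqref{eq:violation}.
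With $u_K$ in place of $u_1$, Lemmas~\ref{lemma:survive} and~\ref{lemma:stretch} thus give at least
$(\delta^{2K^2}-\delta^{3K^2})n\ge\delta^{3K^2}n$ walks.
Finally, $(-u_K,\ldots,-u_1)$ has the same law as $(u_1,\ldots,u_K)$, and its surviving walks are the reversals of the original ones.
\end{proof}

\appendix
\section{Matrix multiplicative weights algorithm}\label{app:MW}
We prove Theorem~\ref{th:MW}. The following result rests on a Taylor expansion and a random projection.

\begin{theorem}[{\cite[Lemma 7.2]{AK}}]\label{th:Gram}
Let $A$ be a symmetric $n\times n$ matrix with $\|A\|\le\lambda$, let $\gamma\in(0,\frac12)$, and let $Y=ne^A/\Tr e^A$.
At the cost of $O(d(\lambda^2+\log n))$ products of $A$ with a vector, where $d=O(\gamma^{-2}\log n)$,
one can compute vectors $v_x\in\R^d$ whose Gram matrix $X$ has trace $n$ and w.h.p.\ satisfies, for all $x,y$,
\[
|X_{xx}-Y_{xx}|\le\gamma(X_{xx}+1),\qquad |L_{xy}\bullet(X-Y)|\le\gamma(L_{xy}\bullet X+1).
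\]
\end{theorem}
Since $2X_{xy}=X_{xx}+X_{yy}-L_{xy}\bullet X$ and $L_{xy}\bullet X\le2X_{xx}+2X_{yy}$, these bounds imply
$|X_{xy}-Y_{xy}|\le2\gamma(X_{xx}+X_{yy}+1)$. Take $\gamma=1/(12\rho)$.
Every feedback matrix $N$ for $X$ then has $|N\bullet(X-Y)|\le6\gamma\rho n=n/2$, and so $N\bullet Y\le-n/2$.

\myparagraph{The iteration}
Assume that $z^TCz\le1$, and let $\eta=1/(4\rho^2)$. At step $t$, apply Theorem~\ref{th:Gram} to
$A_t=\eta\sum_{s<t}N_s$ and call the oracle on the resulting vectors. It returns a cut or a feedback matrix $N_t$.
In the latter case $\|N_t\|\le\rho$, so $e^{\eta N_t}\preceq(1+\eta^2\rho^2)I+\eta N_t$.
The Golden--Thompson inequality now gives
\[
\Tr e^{A_{t+1}}\le\Tr\big(e^{A_t}e^{\eta N_t}\big)\le\Big(1+\eta^2\rho^2-\frac\eta2\Big)\Tr e^{A_t}
=\Big(1-\frac1{16\rho^2}\Big)\Tr e^{A_t}.
\]
The trace starts at $n$. It never falls below $1$, because $z^TA_tz\ge0$ and so $A_t$ has a nonnegative eigenvalue.
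Hence w.h.p.\ the oracle returns a cut within $16\rho^2\ln n+1$ steps, and we perform no more steps than that.
Throughout, $\|A_t\|=\tilde O(1)$ and $A_t$ can be applied to a vector in time $\tilde O(n)$.

\myparagraph{Guessing the optimum}
Call a node set {\em large} if it has more than $(1-c)n$ nodes ({\sc Balanced Separator}) or equals $V$ ({\sc Sparsest Cut}).
Let $w$ be the greatest capacity such that the edges of capacity at least $w$ have a large component, or $w=0$ if there is none.
The cut $S^*$ splits this component, so $\phi^*\ge w/n$.
The edges of capacity above $w$ have no large component. Grouping their components greedily gives a cut of capacity
at most $mw$, which for {\sc Balanced Separator} is $\min\{c,\frac13\}$-balanced. We keep this cut as a candidate.
If $\phi^*\ge mw$, its expansion is at most $\phi^*$.

Otherwise $\phi^*\in[w/n,mw]$. For each of the $O(\log n)$ powers of two $\alpha\in[w/n,2mw]$,
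divide the capacities by $2\alpha$ and run the iteration. Output the cut of least expansion among all those found.
One of the guesses lies in $[\phi^*,2\phi^*]$. For it $z^TCz\le1$, so w.h.p.\ we obtain expansion at most $4\kappa\phi^*$
in the original capacities. For {\sc Balanced Separator} all candidates are $\Omega(1)$-balanced,
and the output has capacity at most $2\kappa\phi^*n\le(2\kappa/c)E(S^*,\bar S^*)$. \qed

\end{document}
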